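# Cohomological Hall algebras of orbifold curves: all weights and all genera

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give generators, relations and a PBW basis for the cohomological Hall algebra of torsion sheaves on any smooth orbifold curve. This covers all weighted projective lines, the regular representations of all extended Dynkin quivers, and all cyclic quivers. For projective orbifold curves we also obtain a basis of the Hall algebra of all coherent sheaves.

## 1. Results

Let $C$ be a smooth connected quasi-projective complex curve. Choose distinct points $p_1,\dots,p_n\in C$ and weights $w_1,\dots,w_n\ge2$. Let $\mathcal X$ be the orbifold curve over $C$ with stabiliser $\mu_{w_k}$ at $p_k$. For $C=\mathbb P^1$ this is a weighted projective line. Let $\mathcal H(\mathcal X)$ be the cohomological Hall algebra (CoHA) of torsion sheaves on $\mathcal X$, with rational coefficients.

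### Previous results

- Franzen and Reineke [FR2] gave a presentation of $\mathcal H(\mathbb P^1)$.
- Peerenboom [P, Theorem 7.1] gave one for $C=\mathbb P^1$ and weights $(2,\dots,2)$. This covers the regular representations of the quivers $\tilde A_{1,1},\tilde A_{2,1},\tilde A_{2,2},\tilde D_4$; see [BR] for an application.
- Jindal and Lim [JL, Theorem 3] gave one for arbitrary $C$ and $n=0$. They also prove a shuffle description, which for projective $C$ appears in unpublished work of Schiffmann and Vasserot.
- The cyclic quivers with one or two vertices, which correspond to $C=\mathbb A^1$, are treated in [KS, FR1].

In all these cases the Euler form is symmetric. Symmetry fails as soon as one weight exceeds $2$, and the Donaldson–Thomas dimension count of [P] then no longer applies. To my knowledge, no presentation was known when some weight exceeds $2$, or when $n>0$ and $C$ has positive genus. We remove both restrictions.

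### The presentation

Put $I=\{(k,j):1\le k\le n,\ j\in\mathbb Z/w_k\}$, and call $(k,j)$ and $(k,j\pm1)$ *adjacent*. Let $\omega\in H^2(C)$ be the class of a point; it is zero if $C$ is not projective. Let $\gamma_0\in\mathbb Q$ denote the degree zero part of $\gamma\in H^*(C)$, and let $\Delta$ be the diagonal of $C$. The symbol $\sum_{t=r}^{s-1}$ means $0$ if $s=r$ and $-\sum_{t=s}^{r-1}$ if $s<r$.

Let $A(\mathcal X)$ be the $\mathbb Q$-algebra with generators
$$e_i(r)\quad(i\in I,\ r\ge0),\qquad g_\gamma(r)\quad(\gamma\in H^*(C),\ r\ge0),$$
where $g_\gamma(r)$ is linear in $\gamma$, and with the following relations.

**(R1)** $e_i(r)e_i(s)=-e_i(s)e_i(r)$.

**(R2)** $e_i(r)e_{i'}(s)=e_{i'}(s)e_i(r)$ if $i,i'$ are distinct and not adjacent.

The next three relations are imposed for each $k$. We write $w=w_k$ and $e_j=e_{k,j}$.

**(R3)** If $w\ge3$, then
$$e_j(r)e_{j+1}(s)=e_{j+1}(s+1)e_j(r)-e_{j+1}(s)e_j(r+1).$$

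**(R4)** For every tuple $(r_j)_{j\in\mathbb Z/w}$,
$$\sum_{j\in\mathbb Z/w}e_j(r_j)\,e_{j-1}(r_{j-1})\cdots e_{j-w+1}(r_{j-w+1})=g_\omega(r_0+\dots+r_{w-1}).$$

**(R5)** Given $r\ge 0$, put $r_0=r$ and $r_l=0$ for $l\neq0$ in $\mathbb Z/w$. Then
$$[g_\gamma(r),e_j(s)]=\gamma_0\sum_{t=r_j}^{s-1}e_j(t)\;e_{j-1}(r_{j-1})\cdots e_{j-w+1}(r_{j-w+1})\;e_j(r_j+s-1-t).$$

**(R6)** For homogeneous $\gamma,\gamma'$ with $\Delta_*(\gamma\gamma')=\sum_\nu\beta_\nu\otimes\beta'_\nu$,
$$g_\gamma(r)g_{\gamma'}(s)-(-1)^{|\gamma||\gamma'|}g_{\gamma'}(s)g_\gamma(r)=\sum_{t=r}^{s-1}\sum_\nu g_{\beta_\nu}(t)\,g_{\beta'_\nu}(r+s-1-t).$$

**Theorem A.** *For every $C$ and all weights, sending the generators to the tautological classes (2) below is an isomorphism of algebras $A(\mathcal X)\cong\mathcal H(\mathcal X)$.*

When $w=2$, relation (R4) is an anticommutator. Substituting it in (R5) and using (R1) makes (R5) quadratic. For $C=\mathbb P^1$ and all weights $2$ this recovers Peerenboom's algebra $\mathscr P_n$. His generators $e_{k,2r+1},f_{k,2r+1},g_{2r},h_{2r+2}$ are our $e_{k,1}(r),e_{k,0}(r),g_1(r),g_\omega(r)$.

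### The basis

For a sequence $u=(u(r))_{r\ge0}$, a *$u$-monomial* is a product $u(r_1)\cdots u(r_m)$ with $m\geq0$ and $r_1<\dots<r_m$. For $1\le\ell<w_k$ put
$$f_{k,\ell}(r)=e_{k,0}(r)\,e_{k,-1}(0)\cdots e_{k,1-\ell}(0).$$
We use the following notation.

- $\mathbf E_k$ is a product of an $e_{k,w_k-1}$-monomial, …, an $e_{k,1}$-monomial, in this order.
- $\mathbf F_k$ is a product of an $f_{k,w_k-1}$-monomial, …, an $f_{k,1}$-monomial, in this order.
- $\mathbf G$ is an ordered monomial in the $g_\gamma(r)$, for a fixed total order. Here $\gamma$ runs through a homogeneous basis of $H^*(C)$, and no factor with $\gamma$ of odd degree is repeated.

We call the products $\mathbf E_n\cdots\mathbf E_1\,\mathbf G\,\mathbf F_1\cdots\mathbf F_n$ *standard monomials*.

**Theorem B.**

1. *The standard monomials form a basis of $\mathcal H(\mathcal X)$.*
2. *Let $C$ be projective, and let $\mathcal H^{\rm coh}$ denote the CoHA of all coherent sheaves. Let $\xi$ run through a homogeneous basis of $\mathcal H^{\rm coh}(C)$, and let $\tilde\xi$ be its pullback defined in §2. Then the products $\mathbf E_n\cdots\mathbf E_1\,\tilde\xi\,\mathbf F_1\cdots\mathbf F_n$ form a basis of $\mathcal H^{\rm coh}(\mathcal X)$.*

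The vector space $\mathcal H^{\rm coh}(C)$ was computed by Heinloth [H2], so the second basis is also explicit.

**Corollary C.**

1. *The CoHA of the oriented cycle with $w\ge2$ vertices is $A(\mathcal X)$ for $C=\mathbb A^1$ with one point of weight $w$.*
2. *The CoHA of regular representations of an acyclic extended Dynkin quiver is $A(\mathcal X)$ for $C=\mathbb P^1$ with the following weights, where weights equal to $1$ are omitted.*

| $\tilde A_{p,q}$ | $\tilde D_m$ | $\tilde E_6$ | $\tilde E_7$ | $\tilde E_8$ |
|---|---|---|---|---|
| $(p,q)$ | $(2,2,m-2)$ | $(2,3,3)$ | $(2,3,4)$ | $(2,3,5)$ |

### Method

We lower one weight by one and show that this removes an exterior algebra from each side of the CoHA (§5). We then carry out the same reduction using only the relations (§6).

Lowering weights goes back to Geigle and Lenzing [GL2]. Our restriction map and subquotient are analogues of the edge contractions of [Li, LR]. The stratification argument is of the kind used in [R, FR1].

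## 2. Sheaves and their moduli stacks

We use the parabolic description of sheaves on $\mathcal X$, which is valid in families [H1, BV]. A coherent sheaf $F$ on $\mathcal X$ consists of a coherent sheaf $F_0$ on $C$ and, for each $k$, a sequence of coherent sheaves on $C$
$$\cdots\to F_{k,j}\xrightarrow{\ \varphi_{k,j}\ }F_{k,j+1}\to\cdots\qquad(j\in\mathbb Z),\qquad F_{k,0}=F_0 .$$
Shifting $j$ by $w_k$ tensors the sequence with $\mathcal O(p_k)$. Any $w_k$ consecutive maps compose to the canonical map $F_{k,j}\to F_{k,j}(p_k)$. In an orbifold chart, the $F_{k,j}$ are the weight spaces of $\mu_{w_k}$ and $\varphi_{k,j}$ is multiplication by the coordinate.

We allow positive rank only when $C$ is projective. The *class* $\alpha$ of $F$ records the rank and degree of $F_0$ and the degrees $d_{k,j}=\deg F_{k,j}$. For torsion sheaves, degree means length.

The simple torsion sheaves are the skyscrapers at unmarked points and the sheaves $S_{k,j}$, $(k,j)\in I$. The skyscrapers have the class $\delta$ in which all lengths are $1$. The sheaf $S_{k,j}$ is supported at $p_k$, and its $k$-th sequence has length one in the positions congruent to $j$ and is zero elsewhere. Its class $\epsilon_{k,j}$ satisfies $\sum_j\epsilon_{k,j}=\delta$.

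Torsion sheaves at $p_k$ are the nilpotent representations of a cyclic quiver. So every torsion sheaf is a sum of uniserial ones, each determined by its socle and length. The Euler form $\chi=\dim\operatorname{Hom}-\dim\operatorname{Ext}^1$ satisfies
$$\chi(\epsilon_{k,j},\alpha)=d_{k,j}-d_{k,j+1},\qquad\chi(\alpha,\epsilon_{k,j})=d_{k,j}-d_{k,j-1},\tag{1}$$
and $\chi(\delta,\alpha)=\chi(\alpha,\delta)=0$ for torsion $\alpha$.

Let $\mathfrak M_\alpha$ be the stack of sheaves of class $\alpha$. Let $\mathfrak M_{\alpha_1,\dots,\alpha_\ell}$ be the stack of flags with successive quotients of these classes, the subobject being listed first. There are maps
$$\prod_i\mathfrak M_{\alpha_i}\xleftarrow{\ \rm gr\ }\mathfrak M_{\alpha_1,\dots,\alpha_\ell}\xrightarrow{\ q\ }\mathfrak M_{\alpha_1+\dots+\alpha_\ell}.$$
We use the following standard consequences of $\operatorname{Ext}^2=0$ and the properness of Quot schemes.

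- All these stacks are smooth, and $\dim\mathfrak M_\alpha=-\chi(\alpha,\alpha)$.
- The map $\rm gr$ is an iterated vector bundle stack, so ${\rm gr}^*$ is an isomorphism.
- The map $q$ is representable and proper. The dimension of its source minus that of its target is $\sum_{i<j}\chi(\alpha_i,\alpha_j)$.

The CoHA is $\bigoplus_\alpha H^*(\mathfrak M_\alpha)$ with product $\xi_1\cdots\xi_\ell=q_*{\rm gr}^*(\xi_1\times\dots\times\xi_\ell)$. The sum runs over torsion classes for $\mathcal H$ and over all classes for $\mathcal H^{\rm coh}$. This is the definition of [KS, P], without the shift in cohomological degree.

For a family of torsion sheaves, $V_{k,j}=\Gamma(C,F_{k,j})$ is a vector bundle on the base. Put $x_{k,j}=c_1(V_{k,j})$ and $x_0=c_1(\Gamma(C,F_0))$. We omit $k$ when it is fixed.

**Lemma 1.** *Fix $k$. Then $\mathfrak M_{m\epsilon_j}=B\mathrm{GL}_m$.*

*The subobjects of class $m\epsilon_j$ of a sheaf $F$ form the Grassmannian of $m$-dimensional subspaces of $\ker\varphi_j$. Its quotients of class $m\epsilon_j$ form the Grassmannian of $m$-dimensional quotients of $\operatorname{coker}\varphi_{j-1}$.*

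*In a family of torsion sheaves, such subobjects are the rank $m$ subbundles of $V_j$ that map to zero in $V_{j+1}$. Such quotients are the rank $m$ quotient bundles of $V_j$ in which $V_{j-1}$ maps to zero.*

*Proof.* The canonical maps $F_j\to F_j(p_k)$ and $F_{j+1}(-p_k)\to F_{j+1}$ factor through $\varphi_j$. So the ideal of $p_k$ kills $\ker\varphi_j$ and $\operatorname{coker}\varphi_j$, also in families. A family of class $m\epsilon_j$ has $F_{j+1}=0$, and hence equals $S_j\otimes K$ for a rank $m$ bundle $K$ on the base. Morphisms $S_j\otimes K\to F$ are maps $K\to\ker\varphi_j$ that are linear over the base. Likewise, morphisms $F\to S_j\otimes K$ are linear maps $\operatorname{coker}\varphi_{j-1}\to K$. The claims follow. ∎

On $\mathfrak M_\delta$ all the sheaves $F_0,F_{k,j}$ have the same support point. This defines $\operatorname{supp}\colon\mathfrak M_\delta\to C$. The generators are
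$$e_{k,j}(r)=x_{k,j}^{\,r}\in H^*(\mathfrak M_{\epsilon_{k,j}}),\qquad g_\gamma(r)=\operatorname{supp}^*(\gamma)\,x_0^{\,r}\in H^*(\mathfrak M_\delta).\tag{2}$$
The first class depends only on $j$ modulo $w_k$, since $\mathcal O(p_k)|_{p_k}$ is trivial.

For $i\in I$, the subalgebra $\bigoplus_mH^*(\mathfrak M_{m\epsilon_i})$ is the CoHA of vector spaces. By [KS, §2.5] it is the exterior algebra on the $e_i(r)$.

For Theorem B(2), let $\xi$ be a cohomology class on the stack of sheaves on $C$ of rank $\rho$ and degree $d$. Let $\alpha$ be the class of rank $\rho$ with $\deg F_0=d$ and $d_{k,j}=d+\rho$ for $1\le j\le w_k$. Then $\tilde\xi\in H^*(\mathfrak M_\alpha)$ is the pullback of $\xi$ along $F\mapsto F_0$.

Finally, we use the divided difference
$$\partial f=\frac{f(y_1,y_2)-f(y_2,y_1)}{y_2-y_1},\qquad\partial(y_1^ry_2^s)=\sum_{t=r}^{s-1}y_1^ty_2^{r+s-1-t}.\tag{3}$$

## 3. Curves without orbifold points

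The base of our induction is due to Jindal and Lim [JL, Theorem 3]. For completeness we include a proof, using Springer theory as in [La, H2].

**Proposition 2.** *Theorems A and B(1) hold for $n=0$.*

*Proof.* Let $N_d$ be the stack of length $d$ sheaves on $C$, and let $q\colon\tilde N_d\to N_d$ be the stack of complete flags. Put $U=H^*(N_1)=H^*(C)[y]$, where $y=x_0$. Then $H^*(\tilde N_d)=U^{\otimes d}$.

Analytically locally over $\operatorname{Sym}^dC$, the map $q$ is the Grothendieck–Springer map of $\mathfrak{gl}_d$. So it is small, and it is an $\mathfrak S_d$-torsor over the locus of sheaves with $d$ distinct support points. Hence $Rq_*\mathbb Q$ is an intermediate extension from that locus, and morphisms among $Rq_*\mathbb Q$ and $\mathbb Q$ can be computed there.

It follows that $\mathfrak S_d$ acts on $U^{\otimes d}$, with $q_*q^*=d!$ and $q^*q_*=\sum_{\sigma\in\mathfrak S_d}\sigma$. So $q_*$ identifies $H^*(N_d)$ with the coinvariants. The $i$-th simple reflection acts by $q_i^*q_{i*}-1$, where $q_i$ forgets the $i$-th step of the flag. By base change, it acts on the factors $i,i+1$ by the involution $R$ obtained for $d=2$. Thus
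$$\mathcal H(C)=T(U)\big/\big(\xi-R\xi:\ \xi\in U^{\otimes2}\big).$$

We compute $R$ on $U^{\otimes 2}=H^*(C^2)[y_1,y_2]$. It is convolution with the closure, in $\tilde N_2\times_{N_2}\tilde N_2$, of the graph of the generic involution. Therefore $R(1)=1$, the map $R$ is linear over symmetric polynomials in $y_1,y_2$, and $R(\beta\xi)=\sigma(\beta)R(\xi)$ for $\beta\in H^*(C^2)$, where $\sigma$ is the flip of $C^2$.

To compute $R(y_2)\in H^2$, we may discard the codimension two locus of $\tilde N_2$ where $F$ is the sum of two isomorphic skyscrapers. On the complement, $F$ is a line bundle on a divisor $v_1+v_2$, and the flag is
$$0\to F(-v_2)|_{v_1}\to F\to F|_{v_2}\to0.$$
Here $R$ exchanges $v_1$ and $v_2$, so $R(y_2)=c_1(F|_{v_1})=y_1+[\Delta]$. Since $[\Delta]\sigma(\beta)=[\Delta]\beta$, we obtain
$$R\big(\beta f(y_1,y_2)\big)=\sigma(\beta)f(y_2,y_1)+[\Delta]\,\beta\,\partial f.$$
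By (3), the relations $\xi=R\xi$ are exactly (R6).

Modulo terms of lower degree in the $y_i$, the action of $\mathfrak S_d$ is the signed permutation action. Taking coinvariants is exact, so the monomials $\mathbf G$ form a basis. ∎

## 4. The relations hold

**Proposition 3.** *The classes (2) satisfy (R1)–(R6). They therefore define a homomorphism $\Phi\colon A(\mathcal X)\to\mathcal H(\mathcal X)$.*

*Proof.* Several times below, Lemma 1 identifies a flag stack with the zero scheme of a section of a line bundle. In each case it has codimension one by (1), so its class is the first Chern class of that bundle. We also use the projection formula throughout.

**(R1), (R2).** Relation (R1) was noted in §2. In (R2), all Hom and Ext groups between $S_i$ and $S_{i'}$ vanish. So both flag stacks are $B\mathbb G_m\times B\mathbb G_m$, and both maps $q$ are the direct sum map.

**(R3).** On $\mathfrak M_{\epsilon_j+\epsilon_{j+1}}$ we have $V_{j+2}=0$, since $w\ge3$. So $\mathfrak M_{\epsilon_{j+1},\epsilon_j}$ is the whole stack, while $\mathfrak M_{\epsilon_j,\epsilon_{j+1}}$ is the zero scheme of $V_j\to V_{j+1}$. Hence
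$$e_{j+1}(s)e_j(r)=x_j^rx_{j+1}^s,\qquad e_j(r)e_{j+1}(s)=(x_{j+1}-x_j)\,x_j^rx_{j+1}^s,\tag{4}$$
which gives (R3).

**(R4).** A family of class $\delta$ has a subobject of class $\epsilon_j$ exactly when $V_j\to V_{j+1}$ vanishes, and this subobject is unique. The quotient has $V_j=0$, so it has a unique subobject of class $\epsilon_{j-1}$, and so on. Thus $\mathfrak M_{\epsilon_j,\epsilon_{j-1},\dots,\epsilon_{j-w+1}}$ is the zero scheme $D_j\subset\mathfrak M_\delta$ of $V_j\to V_{j+1}$, and
$$e_j(r_j)\cdots e_{j-w+1}(r_{j-w+1})=(x_{j+1}-x_j)\prod_{l=0}^{w-1}x_l^{r_l}.\tag{5}$$
The factors $x_{j+1}-x_j$, for $0\le j<w$, sum to $x_w-x_0=\operatorname{supp}^*\omega$. The support map is constant on $D_j$, so $\operatorname{supp}^*\omega\cdot(x_{j+1}-x_j)=0$. After summing (5) we may therefore replace every $x_l$ by $x_0$. This is (R4).

**(R5).** Take $0\le j<w$ and put $M=\mathfrak M_{\delta+\epsilon_j}$. On $M$ the bundle $V_j$ has rank two, and $V_l$ has rank one for $l\not\equiv j$. We pull $\gamma$ back to $M$ along the support of $F_{j+1}$.

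Let $\mathbb P\to M$ be the bundle of lines $L\subset V_j$, and put $y_1=c_1(L)$, $y_2=c_1(V_j/L)$. Pushforward from $\mathbb P$ to $M$ is $\partial$. By Lemma 1:

- $\mathfrak M_{\delta,\epsilon_j}\subset\mathbb P$ is the zero scheme of $V_{j-1}\to V_j/L$, of class $y_2-x_{j-1}$;
- $\mathfrak M_{\epsilon_j,\delta}\subset\mathbb P$ is the zero scheme of $L\to V_{j+1}$, of class $x_{j+1}-y_1$.

Put $Q(y_1,y_2)=x_0^ry_2^s$ if $j\ne0$, and $Q(y_1,y_2)=y_1^ry_2^s$ if $j=0$. Then
$$g_\gamma(r)e_j(s)=\gamma\,\partial\big(Q(y_1,y_2)(y_2-x_{j-1})\big),$$
$$e_j(s)g_\gamma(r)=\gamma\,\partial\big(Q(y_2,y_1)(x_{j+1}-y_1)\big)=-\gamma\,\partial\big(Q(y_1,y_2)(x_{j+1}-y_2)\big).$$
Subtracting gives
$$[g_\gamma(r),e_j(s)]=(x_{j+1}-x_{j-1})\,\gamma\,\partial Q.$$

Now let $q\colon\mathfrak F\to M$ be the flag stack of type $(\epsilon_j,\epsilon_{j-1},\dots,\epsilon_{j-w+1},\epsilon_j)$. By associativity and (5), $q_*1$ is the Hall product of $e_j(0)$ with $x_j-x_{j-1}\in H^2(\mathfrak M_\delta)$. Thus
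$$q_*1=\partial\big((x_{j+1}-y_1)(y_2-x_{j-1})\big)=x_{j+1}-x_{j-1}.$$
So the commutator equals $q_*q^*(\gamma\,\partial Q)$.

On $\mathfrak F$ the support is constant, so $q^*\gamma=\gamma_0$. The Chern roots of $q^*V_j$ are the tautological classes of the first and last factors. If $j\neq0$, then $q^*x_0$ is the tautological class of the factor $\epsilon_0$. Expanding $\partial Q$ by (3) gives (R5).

**(R6).** Let $\Pi\colon\mathfrak M_{d\delta}\to N_d$ be the map $F\mapsto F_0$. By Proposition 2, it suffices to show that $\Pi^*(\xi\xi')=\Pi^*(\xi)\Pi^*(\xi')$ for $\xi,\xi'\in H^*(N_1)$, the products being Hall products. The argument is modelled on [P, §4].

Put $Z=\mathfrak M_{2\delta}\times_{N_2}\tilde N_2$. The stacks $\mathfrak M_{2\delta}$, $\mathfrak M_{\delta,\delta}$, $N_2$ and $\tilde N_2$ are smooth of dimension $0$. Both sides of the desired equality have the form
$$\mathrm{pr}_{1*}\big(\mathrm{pr}_2^*\,\mathrm{gr}^*(\xi\times\xi')\cap\eta\big),\qquad\eta\in H_0^{\rm BM}(Z).$$
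For the left side this is proper base change, with $\eta$ the refined pullback of $[\tilde N_2]$. For the right side, $\eta$ is the pushforward of $[\mathfrak M_{\delta,\delta}]$.

The two classes $\eta$ agree over the sheaves supported away from the marked points. Indeed, there $\Pi$ is an open immersion and $\mathfrak M_{\delta,\delta}\to Z$ is an isomorphism. It remains to show that the complementary closed part of $Z$ has negative dimension.

Each fibre of $\mathfrak M_{2\delta}\to\operatorname{Sym}^2C$ contains finitely many isomorphism classes. Each of them has $\dim\operatorname{End}\ge2$: the sheaf is either decomposable, or uniserial with isomorphic subobject and quotient of class $\delta$. So these fibres have dimension at most $-2$.

The closed part in question lies over the curve of divisors that contain a marked point. Over this curve the fibres of $Z\to\mathfrak M_{2\delta}$ are finite, except over the finitely many divisors $2p_k$, where they have dimension at most $1$. So the closed part has dimension at most $-1$. ∎

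## 5. Lowering a weight: geometry

Assume $n\ge1$, and fix $k=n$ and $w=w_n$. Let $\mathcal X'$ be obtained from $\mathcal X$ by lowering this weight to $w-1$, the marking being dropped if $w=2$. Put
$$a(r)=e_{w-1}(r),\qquad b(r)=e_0(r),\qquad\varphi=\varphi_{w-1}\colon F_{w-1}\to F_w.$$
Let $\Lambda_a$ and $\Lambda_b$ be the spans of the $a$-monomials and the $b$-monomials. In this section $\mathcal H,\mathcal H'$ denote either the torsion CoHAs of $\mathcal X,\mathcal X'$ or, for projective $C$, their CoHAs of all coherent sheaves.

Call a class $\alpha$ *balanced* if $d_{w-1}=d_w$. For such $\alpha$, let $\mathfrak M_\alpha^\circ\subset\mathfrak M_\alpha$ be the open substack where $\varphi$ is invertible. Deleting the terms $F_j$ with $j\equiv-1\pmod w$ is an exact equivalence, in families, from sheaves with $\varphi$ invertible to sheaves on $\mathcal X'$. Its inverse inserts identity maps. So restriction defines a map
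$$\operatorname{res}\colon\mathcal H^{\rm bal}:=\bigoplus_{\alpha\text{ balanced}}H^*(\mathfrak M_\alpha)\longrightarrow\mathcal H'.$$

This map is an algebra homomorphism. For a sheaf of balanced class, $\varphi$ is invertible as soon as it is injective. So in a short exact sequence of such sheaves, $\varphi$ is invertible on the middle term exactly when it is invertible on both ends. The claim follows by base change along open immersions.

**Proposition 4.** *Let $W\subset\mathcal H^{\rm bal}$ be a subspace, graded by class and by cohomological degree, such that $\operatorname{res}\colon W\to\mathcal H'$ is bijective. Then multiplication $\Lambda_a\otimes W\otimes\Lambda_b\to\mathcal H$ is bijective.*

*Proof.* Fix a class $\alpha$ and put $\mathfrak M=\mathfrak M_\alpha$. Set
$$\nu=d_w-d_{w-1}=\dim\operatorname{coker}\varphi-\dim\ker\varphi.$$
For $m\ge m_0:=\max(0,-\nu)$, put $m'=m+\nu$ and $\alpha_m=\alpha-m\epsilon_{w-1}-m'\epsilon_0$. These are all the ways to obtain a balanced class from $\alpha$ by subtracting nonnegative multiples of $\epsilon_{w-1}$ and $\epsilon_0$.

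Let $Z_m\subset\mathfrak M$ be the closed locus where $\dim\operatorname{coker}\varphi\ge m'$, or equivalently $\dim\ker\varphi\ge m$. Then $Z_{m_0}=\mathfrak M$. Consider
$$q_m\colon\mathfrak F_m=\mathfrak M_{m\epsilon_{w-1},\,\alpha_m,\,m'\epsilon_0}\longrightarrow\mathfrak M.$$
By (1), $\dim\mathfrak F_m=\dim\mathfrak M-mm'$. By Lemma 1 and $\operatorname{Hom}(S_{w-1},S_0)=0$, the fibre of $q_m$ over $F$ is the product of the Grassmannian of $m$-dimensional subspaces of $\ker\varphi$ and that of $m'$-dimensional quotients of $\operatorname{coker}\varphi$.

So $q_m$ has image $Z_m$. Over $\mathfrak M\setminus Z_{m+1}$ it is proper with fibres that are empty or reduced points, hence a closed immersion.

Let $G$ be the middle quotient of a flag in $\mathfrak F_m$. Then $\varphi$ factors as
$$F_{w-1}\twoheadrightarrow G_{w-1}\xrightarrow{\ \varphi_G\ }G_w\hookrightarrow F_w,$$
so $\dim\ker\varphi=m+\dim\ker\varphi_G$. Thus $\mathfrak F_m^\circ:=q_m^{-1}(\mathfrak M\setminus Z_{m+1})$ is the locus where $G\in\mathfrak M_{\alpha_m}^\circ$. By the hypothesis on $W$ and the Künneth formula, the subspace
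$$W_m=H^*(B\mathrm{GL}_m)\otimes W_{\alpha_m}\otimes H^*(B\mathrm{GL}_{m'})\subset H^*(\mathfrak F_m)$$
restricts isomorphically onto $H^*(\mathfrak F_m^\circ)$.

Now use cohomology with supports and the Thom isomorphism. The composite
$$H^{*-2mm'}(\mathfrak F_m)\xrightarrow{q_{m*}}H^*_{Z_m}(\mathfrak M)\longrightarrow H^*_{Z_m\setminus Z_{m+1}}(\mathfrak M\setminus Z_{m+1})\cong H^{*-2mm'}(\mathfrak F_m^\circ)$$
is restriction. So the second arrow is surjective, and its long exact sequence breaks into short exact sequences. It follows that $q_{m*}$ is injective on $W_m$ and
$$H^*_{Z_m}(\mathfrak M)=q_{m*}W_m\oplus H^*_{Z_{m+1}}(\mathfrak M).$$

Since $Z_m$ has codimension at least $mm'$, the group $H^i_{Z_m}(\mathfrak M)$ vanishes for fixed $i$ and large $m$. Hence the map $\bigoplus_mW_m\to H^*(\mathfrak M)$ given by the $q_{m*}$ is bijective. This is the multiplication map in class $\alpha$. ∎

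## 6. Lowering a weight: algebra

We now work in the abstract algebras $A=A(\mathcal X)$ and $A'=A(\mathcal X')$, keeping the notation $a,b,\Lambda_a,\Lambda_b$. Let $\mathsf a$ and $\mathsf b$ be the linear spans of the $a(r)$ and the $b(r)$. Let $Y$ be the span of all other generators of $A$. Define
$$B=\text{the unital subalgebra generated by }Y\text{ and }\mathsf{ba},\qquad J=\mathsf aA+A\mathsf b.$$
We will use the congruence
$$b(s)a(r)\equiv b(r+s)a(0)\pmod{\mathsf{ab}}.\tag{6}$$
For $w\ge3$ it follows from (R3). For $w=2$, both sides are congruent to $g_\omega(r+s)$ by (R4).

**Lemma 5.** *We have $B\mathsf a\subset\mathsf aA$ and $\mathsf bB\subset A\mathsf b$. Consequently $B\cap J$ is a two-sided ideal of $B$.*

*Proof.* It suffices to check the inclusions on generators of $B$.

The inclusions $Y\mathsf a\subset\mathsf aA$ and $\mathsf bY\subset A\mathsf b$ follow from (R2) and (R3) for the generators $e_i(r)$ in $Y$. For $g_\gamma(r)$ they follow from (R5), because every word on its right side begins and ends with $e_j$.

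By (R1), $\mathsf{baa}$ is spanned by the words $b(s)a(r)a(t)$ with $r\ge t$. By (6), such a word is congruent modulo $\mathsf{aba}$ to $b(s+r-t)a(t)a(t)=0$. So $\mathsf{baa}\subset\mathsf aA$.

Likewise, $\mathsf{bba}$ is spanned by the words $b(s)b(t)a(r)$ with $t\ge s$. Such a word is congruent modulo $\mathsf{bab}$ to $b(s)b(s)a(r+t-s)=0$. So $\mathsf{bba}\subset A\mathsf b$. ∎

The algebra $A$ is graded by classes. Define the *size* of a class to be $\deg F_0+\sum_k\sum_{0<j<w_k}d_{k,j}$. Every generator has positive size. Induction on size gives the following observation.

$(*)$ *If $W\subset A$ is a graded subspace and $A=W+J$ in all sizes less than $N$, then $A=\Lambda_aW\Lambda_b$ in those sizes.*

**Lemma 6.** *We have $A=B+J$.*

*Proof.* We use induction on size. A nonempty word has the form $uy$, with $y$ a generator. By induction and $(*)$, we have $u\in\Lambda_aB\Lambda_b$. Working modulo $\mathsf aA$, it is enough to show that $B\mathsf b^my\subset B+J$ for all $m\ge0$.

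- If $y\in\mathsf b$, this is clear.
- If $y\in Y$, the product lies in $B$ for $m=0$, and in $A\mathsf b$ for $m\ge1$ by Lemma 5.
- If $y\in\mathsf a$, the product lies in $B$ for $m=1$. By Lemma 5 it lies in $\mathsf aA$ for $m=0$ and in $A\mathsf b$ for $m\ge2$. ∎

Thus the vector space $A/J$ is identified with the algebra $\bar B=B/(B\cap J)$.

We mark the generators of $A'$ by primes. Define a homomorphism $\psi$ from the free algebra on these generators to $B$ as follows. If $w\ge3$, then at the point $p_n$ put
$$\psi(e_0'(r))=c(r):=b(r)a(0),\qquad\psi(e'_j(r))=e_j(r)\quad(1\le j\le w-2).$$
For every $w\ge 2$, send the $g'_\gamma(r)$ and the generators at the other marked points to the generators of the same name.

**Lemma 7.** *The map $\psi$ induces a surjective homomorphism $A'\to\bar B$.*

*Proof.* If $w=2$, the relations of $A'$ are among those of $A$. Surjectivity holds because $b(s)a(r)=g_\omega(r+s)$ in $\bar B$.

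Let $w\ge3$. By (6) we have $b(s)a(r)=c(r+s)$ in $\bar B$, which gives surjectivity. The relations of $A'$ that do not involve $e'_0$ are relations of $A$. We check the others.

*(R1).* By (R3) and $a(0)^2=0$,
$$c(r)c(s)=b(r)\big(b(s+1)a(0)-b(s)a(1)\big)a(0)=-b(r)b(s)a(1)a(0).$$
This is antisymmetric in $r,s$.

*(R2).* An index for $\mathcal X'$ that is neither equal nor adjacent to $0$ is, for $\mathcal X$, neither equal nor adjacent to $0$ or $w-1$. So its generators commute with $c(r)$.

*(R3).* This relation occurs at $p_n$ only if $w\ge4$. In that case $e_1$ commutes with $a$, and $e_{w-2}$ commutes with $b$. In $\bar B$ we get
$$c(r)e_1(s)=b(r)e_1(s)a(0)=e_1(s+1)c(r)-e_1(s)c(r+1)$$
and
$$\begin{aligned}e_{w-2}(r)c(s)&=b(s)\big(a(1)e_{w-2}(r)-a(0)e_{w-2}(r+1)\big)\\&=c(s+1)e_{w-2}(r)-c(s)e_{w-2}(r+1).\end{aligned}$$

*(R4).* Take (R4) in $A$ with $r_{w-1}=0$. The summand with $j=w-1$ begins with $a(0)$, so it lies in $J$. Each other summand contains $b(r_0)a(0)=c(r_0)$ as a subword. These summands are exactly the images of the summands of (R4) for $A'$.

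*(R5).* For $1\le j\le w-2$, the image of the relation is the corresponding relation of $A$. For $j=0$, note that $[g_\gamma(r),a(0)]=0$ by (R5), the sum being empty. Therefore
$$[g_\gamma(r),c(s)]=[g_\gamma(r),b(s)]\,a(0)=\gamma_0\sum_{t=r}^{s-1}c(t)\,e_{w-2}(0)\cdots e_1(0)\,c(r+s-1-t),$$
as required. ∎

## 7. Proofs of the main results

**Proof of Theorems A and B(1).** We use induction on $\sum_k(w_k-1)$. The case $n=0$ is Proposition 2. Assume that both statements hold for $\mathcal X'$, and write $\Phi'\colon A'\to\mathcal H(\mathcal X')$ for the isomorphism.

We have $f_{n,1}(r)=b(r)$ and $\psi(f'_{n,\ell}(r))=f_{n,\ell+1}(r)$. So the standard monomials for $\mathcal X$ are exactly the products
$$(a\text{-monomial})\cdot\psi(u)\cdot(b\text{-monomial}),\tag{7}$$
where $u$ is a standard monomial for $\mathcal X'$.

*They span $A$.* The monomials $u$ span $A'$ by induction. By Lemmas 6 and 7, the $\psi(u)$ span $A/J$. Now apply $(*)$.

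*Their images form a basis of $\mathcal H(\mathcal X)$.* For each generator $y$ of $A'$, the element $\Phi\psi(y)$ has balanced class, and
$$\operatorname{res}\Phi\psi(y)=\Phi'(y).$$
For $y=e'_0(r)$ this holds because $b(r)a(0)=x_0^r$ by (4). For the other generators it is immediate from (2). Since $\operatorname{res}$ is multiplicative, the equality holds for all words.

So the elements $\Phi\psi(u)$ restrict to a basis of $\mathcal H(\mathcal X')$. Applying Proposition 4 to their span shows that the images of (7) form a basis of $\mathcal H(\mathcal X)$.

Thus $\Phi$ sends a spanning family to a basis, and is an isomorphism. ∎

**Proof of Theorem B(2).** We use the same induction; the case $n=0$ is a tautology. The element $\tilde\xi$ has balanced class. It restricts to the corresponding pullback for $\mathcal X'$, because the equivalence of §5 does not change $F_0$.

Take the basis for $\mathcal X'$. Lift its factors $\mathbf E_k,\mathbf F_k$ by $\Phi\psi$, and lift its middle factor to $\tilde\xi$. Since $\operatorname{res}$ is multiplicative, the lifted products restrict to the basis we started with. Proposition 4, applied to all coherent sheaves, gives the asserted basis for $\mathcal X$. ∎

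**Proof of Corollary C.** Families of torsion sheaves on $[\mathbb A^1/\mu_w]$ are families of finite-dimensional $\mathbb Z/w$-graded $\mathbb C[t]$-modules. These are the representations of the oriented cycle, so (1) follows from Theorem A.

For (2) we use the following known fact [GL1, §5.4.1; LeR]. For each quiver in the table, the corresponding weighted projective line has a tilting bundle $T$ such that $R\operatorname{Hom}(T,-)$ is a derived equivalence with representations of the quiver, taking the torsion sheaves onto the regular representations.

This functor and its inverse $-\otimes^LT$ are defined over any base and commute with derived base change. A perfect complex whose derived fibres all lie in degree zero is a flat family. So the two functors identify the stacks of objects and the stacks of flags, compatibly with $q$ and $\rm gr$. They therefore identify the CoHAs, and Theorem A applies. ∎
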